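\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}

\title{Uniqueness and sharp asymptotics for an optimal principal Dirichlet eigenvalue with indefinite weight}
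\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the principal Dirichlet eigenvalue associated with an indefinite bang-bang weight, when the volume of the favorable region is prescribed. Ferreri and Verzini described the minimizers for small volumes, and we go further in two directions.

First, in every bounded convex planar domain and for every volume, the optimal region is unique, it is bounded by a single analytic curve, and its eigenfunction has exactly one critical point. For indefinite weights in the plane, this proves the uniqueness conjectured by Chanillo, Grieser, Imai, Kurata and Ohnishi. The proof also gives a Brunn--Minkowski inequality for the least area that allows survival. Second, for smooth domains in any dimension and small volumes, we find the leading correction to the eigenvalue, the exact order of the spherical asymmetry in every $C^j$ norm, and its limit profile.
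\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49R05, 49Q10, 35P15, 35R35, 52A40, 92D25.}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain, and fix two positive constants $\overline m$, $\underline m$. A set $E\subset\Omega$ of positive measure determines the \emph{indefinite weight} $m_E=\overline m\chi_E-\underline m\chi_{\Omega\setminus E}$. The Dirichlet problem for $-\Delta u=\lambda m_Eu$ has exactly one positive eigenvalue with a positive eigenfunction, namely
\[
\lambda^1(E,\Omega)=\inf\left\{\frac{\int_\Omega|\nabla v|^2}{\int_\Omega m_Ev^2}:\ v\in H^1_0(\Omega),\ \int_\Omega m_Ev^2>0\right\}.
\]
In the logistic model $u_t-d\Delta u=m_Eu-u^2$ with lethal boundary, $E$ is the favorable part of the habitat, and the population persists precisely when $d\lambda^1(E,\Omega)<1$. The best habitat with a given amount of resources therefore solves
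\begin{equation}\label{eq:od}
\lambda_\eps=\lambda_\eps(\Omega)=\min\left\{\lambda^1(E,\Omega):\ E\subset\Omega,\ |E|=\eps\right\},\qquad 0<\eps<|\Omega|.
\end{equation}
Cantrell and Cosner \cite{CC} proved that the minimum is attained, and that every optimal set $E_\eps$ is a superlevel set of its eigenfunction $u_\eps$. When $\Omega$ is a ball, $E_\eps$ is the concentric ball.

For other domains, the location and the shape of $E_\eps$ are understood when $\eps$ is small. Let $B=B_{r_0}$ be the ball of unit measure. Let $\tilde\lambda_0=\lambda^1(B,\R^N)$, let $\tilde m_0$ be the corresponding weight, and let $w$ be the radial, decreasing eigenfunction with $w(r_0)=1$. We write
\[
k=\eps^{1/N},\qquad \kappa_0=\sqrt{\tilde\lambda_0\underline m},\qquad d^*=\max_{\Omega}\dist(\cdot,\partial\Omega).
\]

\begin{theorem}[Ferreri and Verzini \cite{FV}]\label{thm:FV}
Let $\partial\Omega$ be of class $C^{1,1}$, and let $x_\eps$ be the barycenter of $E_\eps$. For $\eps$ small, $u_\eps$ has a unique local maximum point, $E_\eps$ is connected, and
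\[
E_\eps=\{x_\eps+kr\theta:\ \theta\in\sphere^{N-1},\ 0\le r<r_0+\varphi_\eps(\theta)\}.
\]
As $\eps\to0$, we have $\dist(x_\eps,\partial\Omega)\to d^*$, $\|\varphi_\eps\|_{C^{1,1}}\to0$ and
\[
k^2\lambda_\eps=\tilde\lambda_0+e^{-2\kappa_0d^*(1+o(1))/k},
\]
and the functions $u_\eps(x_\eps+k\,\cdot)$, suitably normalized, converge to $w$ in $C^{1,\alpha}_\loc$. Moreover, for each $\alpha<1$ there are $C,M>0$ such that $\|\varphi_\eps\|_{C^{1,\alpha}}\le Ce^{-M/k}$.
\end{theorem}

The Neumann and periodic problems have since been treated in the same regime \cite{FMPV,V}. Theorem \ref{thm:FV} leaves two questions open: what survives when $\eps$ is not small, and what the true size of the asymmetry is. Our results are divided accordingly.

Without smallness some geometric assumption is needed, and convexity is the natural one. Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGIKO} minimize the first Dirichlet eigenvalue $\Lambda$ of $-\Delta+\alpha\chi_D$ among sets $D$ of given measure. In the range $\alpha>\Lambda$ this is problem \eqref{eq:od}, with $E=\Omega\setminus D$, $\overline m=\Lambda$ and $\underline m=\alpha-\Lambda$. They show that uniqueness fails in some annuli and dumbbells. They conjecture that in convex domains the optimal set is unique and that $\Omega\setminus D$ is convex, at least for $\alpha\le\Lambda$ (\cite[Conjecture 1]{CGIKO}, see also \cite[Problem 1]{CGK}). To our knowledge, uniqueness for all volumes was known only in balls; see \cite{CK} for a weak form of uniqueness. Our main result is the following.

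\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be any bounded convex domain. For all $\overline m,\underline m>0$ and every $0<\eps<|\Omega|$:
\begin{enumerate}
\item the optimal set $E_\eps$ is unique, up to null sets;
\item $u_\eps$ has exactly one critical point, which is a nondegenerate maximum;
\item $E_\eps$ is a Jordan domain with analytic boundary.
\end{enumerate}
\end{theorem}

In particular, $E_\eps$ has all the symmetries of $\Omega$. No regularity or strict convexity of $\partial\Omega$ is required. The proof goes through a convexity property of the least favorable area compatible with a given threshold,
\[
\Vcal_\lambda(\Omega)=\min\{|E|:\ E\subset\Omega,\ \lambda^1(E,\Omega)\le\lambda\}.
\]
We denote by $\lambda_D(\Omega)$ the first eigenvalue of the Dirichlet Laplacian.

\begin{theorem}\label{thm:BM}
Let $\Omega_0,\Omega_1\subset\R^2$ be bounded convex domains with $\lambda_D(\Omega_i)<\lambda\overline m$. Then
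\[
\Vcal_\lambda\big((1-t)\Omega_0+t\Omega_1\big)\le(1-t)\Vcal_\lambda(\Omega_0)+t\Vcal_\lambda(\Omega_1),\qquad 0\le t\le1.
\]
\end{theorem}

Optimal eigenfunctions are least energy solutions of an equation $-\Delta u=f(u)$, where $f$ is discontinuous and changes sign. The closest results concern the Lane--Emden nonlinearity $f(u)=u^p$ in convex planar domains. There Lin \cite{Lin} proved that the least energy solution is unique, and the uniqueness of all positive solutions has just been obtained in \cite{BCDT,CLPZZ}. From Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT} we take the idea of comparing solutions that have the same \emph{flux measure}, the image of $|\nabla u|^2\,d\Hcal^1$ under the Gauss map of $\partial\Omega$. Minkowski problems for such measures go back to Jerison \cite{Je}. The comparison in \cite{BCDT} uses the scaling invariance of the equation and the known power concavity of its least energy solution, and neither is available here.

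We use instead, as independent variables, the direction $\theta$ of $-\nabla u$ and the classical function $P=\frac12|\nabla u|^2+\int_0^uf$ (see \cite{Sp}). In these variables we build, from the Airy stress function, a potential $W$ that solves a fully nonlinear elliptic equation on a cylinder. The flux measure becomes its Dirichlet datum. Multiplying $u$ by a constant and adding to $W$ a multiple of $\sqrt P$ produces strict supersolutions, and a sliding argument shows that the flux measure determines both $\Omega$ and $u$. Theorems \ref{thm:main} and \ref{thm:BM} follow by duality.

\medskip

In the last part of the paper we return to small volumes, in any dimension. Let $\Kcal$ be the decaying fundamental solution of $-\Delta+\kappa_0^2$, so that $w=A\Kcal$ outside $B$, with $A=1/\Kcal(r_0)$. Let $\Kcal(x-y)-\Hcal_\eps(x,y)$ be the Dirichlet Green function of this operator in $\Omega/k$, and set
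\[
R_\eps(x)=\Hcal_\eps(x/k,x/k),\qquad R^*_\eps=\inf_\Omega R_\eps,\qquad C_*=\frac{A^2}{\int_{\R^N}\tilde m_0w^2}.
\]
For a measure $\varpi$ on $\sphere^{N-1}$, we write $\varpi_\ell$ for its projection on the spherical harmonics of degree $\ell$.

\begin{theorem}\label{thm:sharp}
Under the assumptions of Theorem \ref{thm:FV}, for any choice of optimal sets, as $\eps\to0$:
\begin{enumerate}
\item $k^2\lambda_\eps=\tilde\lambda_0+(C_*+o(1))R^*_\eps$ and $R_\eps(x_\eps)=(1+o(1))R^*_\eps$;
\item every sequence $\eps\to0$ has a subsequence along which $x_\eps\to x_*$ and
\[
\frac{\varphi_\eps}{R^*_\eps}\to-\sum_{\ell\ge2}a_\ell\,\varpi_\ell\qquad\text{in }C^j(\sphere^{N-1})\text{ for every }j.
\]
Here $\varpi$ is a probability measure with barycenter $0$, supported in $\{\theta:x_*+d^*\theta\in\partial\Omega\}$, and the constants $a_\ell>0$, given in \eqref{eq:al}, depend only on $N,\overline m,\underline m$;
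\item if $\Omega$ is not a ball, then $\|\varphi_\eps\|_{L^2}$ and all the norms $\|\varphi_\eps\|_{C^j}$ are bounded above and below by positive multiples of $R^*_\eps=e^{-2\kappa_0d^*(1+o(1))/k}$.
\end{enumerate}
\end{theorem}

Thus the asymmetry has exactly the order of the eigenvalue gap. In \cite{FV} it is bounded by a fractional power of the gap, with an exponent that degenerates as $\alpha\to1$. The first item also restricts the location of $x_\eps$ when several points realize the inradius. The description of the boundary effect by a projection and a limit measure comes from the theory of spike layers \cite{NW,Wei}, and the projection was used in \cite{FV1} for weights that are spherical by assumption.

\begin{remark}
We do not prove the whole conjecture of \cite{CGIKO}. The convexity of $E_\eps$ follows from Theorem \ref{thm:FV} for small $\eps$ and remains open in general. It cannot follow from the convexity of $\Omega$ alone for an arbitrary semilinear equation \cite{HNS,Z}. Uniqueness also remains open for $N\ge3$, and for weights that do not change sign.
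\end{remark}

The sections are arranged as follows.

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item $|E|$ is the Lebesgue measure of $E$, and $s_\pm=\max\{\pm s,0\}$. Functions in $H^1_0$ are extended by zero.
\item In the plane we identify an angle $\theta$ with $\nu=(\cos\theta,\sin\theta)$, and $\nu^\perp=(-\sin\theta,\cos\theta)$.
\item $h_\Omega$ is the support function of a convex set $\Omega$. A measure $\rho$ on $\sphere^1$ is \emph{centered} if $\int\nu\,d\rho=0$. We refer to \cite{Sch} for the basic facts on convex bodies.
\item In Sections \ref{sec:gs}--\ref{sec:uniq}, \emph{domain} means bounded convex domain of $\R^2$.
\end{itemize}

\section{Ground states and regularity of the free boundary}\label{sec:gs}

Until the end of Section \ref{sec:uniq} we fix $\lambda>0$ and write
\[
\mu=\lambda\overline m,\qquad\kappa^2=\lambda\underline m,\qquad c=\mu+\kappa^2,\qquad
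J(v,E)=\int\big(|\nabla v|^2+\kappa^2v^2\big)-c\int_Ev^2.
\]
Thus $\lambda^1(E,\Omega)\le\lambda$ if and only if $J(v,E)\le0$ for some nontrivial $v\in H^1_0(\Omega)$. We set
\[
\Ecal(\Omega)=\frac c2\,\Vcal_\lambda(\Omega),
\]
with the value $+\infty$ when $\lambda_D(\Omega)>\mu$. This functional is translation invariant and nonincreasing under inclusion.

It is also lower semicontinuous under Hausdorff convergence of domains. Indeed, if $J(v_n,E_n)\le0$ and $\|v_n\|_{L^2}=1$, then along a subsequence $v_n\rightharpoonup v\ne0$ in $H^1$ and $\chi_{E_n}\rightharpoonup\vartheta$ weakly-$*$. By the bathtub principle, $J(v,E)\le0$ for some $E$ with $|E|=\int\vartheta$.

The map $\eps\mapsto\lambda_\eps(\Omega)$ is continuous and strictly decreasing from $+\infty$ to $\lambda_D(\Omega)/\overline m$. So, if $\lambda_D(\Omega)<\mu$, then $\eps=\Vcal_\lambda(\Omega)$ is the only volume with $\lambda_\eps=\lambda$. Let $E$ be optimal for this volume, and let $u$ be its eigenfunction. The positive level sets of $u$ are null, since $\Delta u\neq0$ a.e. We can therefore normalize $u$ so that $E=\{u>1\}$, and we call such a $u$ a \emph{ground state} of $\Omega$. It solves
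\[
-\Delta u=f(u),\qquad f=F',\qquad F(s)=-\frac{\kappa^2}2s^2+\frac c2(s^2-1)_+ .
\]
By convexity of $\Omega$, $u$ belongs to $H^2(\Omega)$ \cite{Gr} and is Lipschitz on $\overline\Omega$. Since $\Delta u$ is bounded, $\nabla u$ is locally log-Lipschitz. We write $g=|\nabla u|$ and $\Gamma=\{u=1\}$.

We will also use the functionals
\[
I(v)=\int\Big(\frac12|\nabla v|^2-F(v)\Big),\qquad \Ncal(v)=J(v,\{|v|>1\})=2I(v)-c\,|\{|v|>1\}|.
\]
Ground states satisfy $\Ncal(u)=0$ and $I(u)=\Ecal(\Omega)$. For any domain $\Omega'$,
\begin{equation}\label{eq:nehari}
v\in H^1_0(\Omega')\setminus\{0\},\quad\Ncal(v)=0\qquad\implies\qquad\Ecal(\Omega')\le I(v).
\end{equation}

\begin{lemma}\label{lem:bdry}
Let $u$ be a ground state, $x_0\in\partial\Omega$, and $e$ a vector with $x_0+se\in\Omega$ for some $s>0$. Then $\partial_eu>0$ in $\Omega$ near $x_0$. Consequently, if $x_n\to x_0$ and $-\nabla u(x_n)/g(x_n)\to\nu$, then $\nu$ is an outer normal to $\Omega$ at $x_0$.
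\end{lemma}
\begin{proof}
We use the following known fact: a positive harmonic function defined above a Lipschitz graph, and vanishing on it, is nondecreasing in the direction of the graph in a neighborhood of each boundary point (\cite{Caf}, \cite[Chapter 11]{CS}). Near $x_0$, $\partial\Omega$ is a Lipschitz graph in the direction $e$, and $u(x)\cos(\kappa x_3)$ is harmonic in three variables. Hence $\partial_eu\ge0$ near $x_0$, and the strong maximum principle makes the inequality strict. Taking $e=y-x_0$ with $y\in\Omega$ gives the last claim.
\end{proof}

The next lemma is the analogue of a theorem of Chanillo, Kenig and To \cite{CKT} for positive weights; see also \cite{MW}, and \cite{FMP} for a general class of control problems. As in those papers, the point is that a singularity would be unstable. We include a short proof for our case.

\begin{lemma}\label{lem:reg}
If $u$ is a ground state, then $\nabla u\ne0$ on $\Gamma$.
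\end{lemma}
\begin{proof}
Suppose that $u(x_0)=1$ and $\nabla u(x_0)=0$. All balls below are centered at $x_0$.

\emph{Step 1. For arbitrarily small $r$ there is a set $D\subset B_r$ of positive measure, contained in $\{u>1\}$ or in $\{u<1\}$, such that $\int_D|u-1|\le C|D|^2$, with $C$ independent of $r$.}

Assume first that $u\le1$ on arbitrarily small circles $\partial B_r$. Then $D=\{u>1\}\cap B_r$ is not empty, since otherwise $u$ would be strictly subharmonic in $B_r$ with a maximum at $x_0$. The equation and the Faber--Krahn inequality give
\[
\Big(\int_D|u-1|\Big)^2\le C|D|^2\int_D|\nabla u|^2\le C|D|^2\int_D|u-1| .
\]
The case in which $u\ge1$ on arbitrarily small circles is the same, with $D=\{u<1\}\cap B_r$.

Otherwise $u-1$ takes both signs on every small circle $\partial B_s$, where $g\le Cs\log(1/s)$. By Fatou's lemma,
\[
\liminf_{\tau\to0}\frac{|\{1<u<1+\tau\}\cap B_r|}{\tau}\ge\int_0^r\frac{ds}{Cs\log(1/s)}=+\infty .
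\]
So $D=\{1<u<1+\tau\}\cap B_r$ works for $\tau$ small.

\emph{Step 2.} Let $a=|D|$. Fix a thin tube of parallel segments that stays away from $x_0$ and joins a region where $u>1$ to one where $u<1$. Since $u$ is Lipschitz, for $r$ small the tube contains a set $D'$, in the phase opposite to that of $D$, with $|D'|=a$ and $\int_{D'}|u-1|\le Ca^2$. Let $E'$ be obtained from $E$ by exchanging the phases of $D$ and $D'$. Since $|E'|=|E|$, we have $J(\cdot,E')\ge0$.

Take a logarithmic cut-off $\zeta$, equal to $1$ in $B_r$ and supported in $B_{\sqrt r}$, with $\|\zeta\|_{H^1}\to0$ as $r\to0$. Let $v=u-ta\zeta$ if $D\subset E$, and $v=u+ta\zeta$ otherwise, with $t>0$. Then $J(v,E)=t^2a^2J(\zeta,E)$, and
\[
0\le a^{-2}J(v,E')\le t^2o(1)+c\,(C_1-t)\qquad\text{as }r\to0,
\]
with $C_1$ independent of $t$ and $r$. This is false for $t>C_1$.
\end{proof}

Near points where $\nabla u\ne0$, the partial hodograph transform shows that $\Gamma$ is an analytic curve and that $u$ is smooth up to $\Gamma$ from both sides \cite{KNS,CGK}. Hence $\Gamma$ is a finite union of disjoint analytic Jordan curves, and $u\in C^{1,1}_\loc(\Omega)$.

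\section{A Minkowski problem for the flux measure}\label{sec:mink}

The \emph{flux measure} $\rho_u$ of a ground state is the measure on $\sphere^1$ given by
\[
\int_{\sphere^1}\varphi\,d\rho_u=\frac12\int_{\partial\Omega}\varphi(\nu)\,g^2\,d\Hcal^1,
\]
where $\nu$ is the outer normal. The stress tensor
\begin{equation}\label{eq:stress}
\mathbf T=\nabla u\otimes\nabla u-\Big(\frac12g^2-F(u)\Big)\Id
\end{equation}
belongs to $H^1\cap L^\infty$, is divergence free, and satisfies $\mathbf T\nu=\frac12g^2\nu$ on $\partial\Omega$.

\begin{definition}
Let $\rho$ be a finite, nonnegative, centered measure on $\sphere^1$. A domain is a \emph{$\rho$-minimizer} if it minimizes $\Omega\mapsto\Ecal(\Omega)+\int h_\Omega\,d\rho$ among all domains.
\end{definition}

We will see in Section \ref{sec:uniq} that every domain with $\lambda_D<\mu$ is a $\rho$-minimizer for some $\rho$. Here we derive the optimality conditions of first and second order.

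\begin{lemma}\label{lem:first}
If $\Omega$ is a $\rho$-minimizer, then $\lambda_D(\Omega)<\mu$, and $\rho_u=\rho$ for every ground state $u$ of $\Omega$.
\end{lemma}
\begin{proof}
Since $\Ecal(\Omega)$ is finite, $\lambda_D(\Omega)\le\mu$. Suppose that equality holds, so that $\Vcal_\lambda(\Omega)=|\Omega|$. The $L^2$-normalized first eigenfunction $\phi_t$ of $(1+t)\Omega$ satisfies $J(\phi_t,(1+t)\Omega)\le-\mu t$ for small $t>0$. For any fixed $K$, removing a boundary layer of area $Kt$ from the favorable set increases $J$ by $o(t)$. So $\Vcal_\lambda((1+t)\Omega)\le(1+t)^2|\Omega|-Kt$ for $t$ small, which contradicts minimality if $K$ is large.

Now let $\xi$ be a smooth vector field and $v_t=u\circ(\Id+t\xi)^{-1}$. The function $\Ncal(su)=s\frac d{ds}I(su)$ is positive for $s<1$ and negative for $s>1$. Hence $I(su)\le I(u)$, and there are $s_t\to1$ with $\Ncal(s_tv_t)=0$. A change of variables gives $I(sv_t)=I(su)+t\Lambda(s)+O(t^2)$, locally uniformly in $s$, where $\Lambda$ is continuous and $\Lambda(1)=-\int_\Omega\mathbf T:D\xi$. By \eqref{eq:nehari}, the convex hull $\Omega_t$ of $(\Id+t\xi)\Omega$ satisfies
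\[
\Ecal(\Omega_t)\le\Ecal(\Omega)-\frac t2\int_{\partial\Omega}g^2\,\xi\cdot\nu+o(t).
\]
Let $\varphi\in C(\sphere^1)$. Assume that $\xi(x)\cdot\nu\le\varphi(\nu)$ for every $x\in\partial\Omega$ and every outer normal $\nu$ at $x$. Then $\limsup_{t\downarrow0}(h_{\Omega_t}-h_\Omega)/t\le\varphi$, with bounded quotients, and minimality yields
\[
\int\varphi\,d\rho\ge\frac12\int_{\partial\Omega}g^2\,\xi\cdot\nu .
\]

We construct $\xi$ by a partition of unity. Near a point with a unique normal $\nu_0$ we use the vector $(\varphi(\nu_0)-\delta)\nu_0$. Near each of the countably many corners $x_0$ we use $K(y_0-x_0)$, where $y_0\in\Omega$ is fixed and $K$ is large; we do so on arcs of total length less than $\delta$. The resulting fields are admissible and bounded uniformly in $\delta$, and $\xi\cdot\nu\ge\varphi(\nu)-2\delta$ outside those arcs. Letting $\delta\to0$ we get $\int\varphi\,d\rho\ge\int\varphi\,d\rho_u$. The same holds for $-\varphi$.
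\end{proof}

\begin{proposition}\label{prop:nodal}
Let $u$ be a ground state of a $\rho$-minimizer $\Omega$. For every unit vector $e$, the derivative $u_e=\partial_eu$ has exactly two nodal domains, and neither is compactly contained in $\Omega$.
\end{proposition}
\begin{proof}
For $\phi,\psi\in H^1(\Omega)$ let
\[
Q(\phi,\psi)=\int_\Omega\big(\nabla\phi\cdot\nabla\psi-\lambda m_E\,\phi\psi\big)-c\int_\Gamma\frac{\phi\psi}g,\qquad L(\psi)=\int_\Gamma\frac\psi g .
\]
Differentiating the equation gives $Q(u_e,\psi)=0$ for all $\psi\in H^1_0(\Omega)$.

Continuous solutions $\phi$ of $Q(\phi,\cdot)=0$ have the unique continuation property. Indeed, they are analytic off $\Gamma$. If $\phi$ vanishes on one side of an arc of $\Gamma$, then near that arc it solves the constant coefficient equation of the other side, and so it vanishes there too.

The boundary of $\Omega$ consists of an open arc where $e$ points inward, an open arc where $-e$ points inward, and two possibly degenerate segments parallel to $e$. By Lemma \ref{lem:bdry}, a neighborhood in $\Omega$ of the first arc lies in one nodal domain $D^+\subset\{u_e>0\}$. A neighborhood of the second lies in one nodal domain $D^-\subset\{u_e<0\}$. The trace of $u_e$ vanishes on the two segments.

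Suppose that there is a third nodal domain $D$. Then $\psi_0=u_e\chi_D\in H^1_0(\Omega)$ and $Q(\psi_0,\psi_0)=Q(u_e,\psi_0)=0$. Moreover $L(\psi_0)\ne0$. Otherwise $\psi_0=0$ on $\Gamma$, so $J(\psi_0,E)=0$ and $\psi_0$ would be a multiple of $u$, whereas it vanishes on $D^+$.

For $t>0$ let $v_t^+$ and $v^-_t$ be the maximum and the minimum of $u$ and $u(\cdot-te)$. They belong to $H^1_0(\Omega_t^\pm)$, where
\[
\Omega_t^+=\Omega+[0,te],\qquad\Omega_t^-=\Omega\cap(\Omega+te).
\]
Since $h_{\Omega_t^+}+h_{\Omega_t^-}\le2h_\Omega+te\cdot\nu$ and $\rho$ is centered, minimality gives
\begin{equation}\label{eq:submod}
\Ecal(\Omega_t^+)+\Ecal(\Omega_t^-)\ge2I(u)=I(v_t^+)+I(v_t^-).
\end{equation}
The energy density of $u$, extended by zero, has bounded variation in $\R^2$. Hence $I(v_t^\pm)-I(u)=O(t)$, and along a sequence $t\to0$ we have $2(I(v_t^\pm)-I(u))/(ct)\to a^\pm$. Also $(v_t^\pm-u)/t\to\phi^\pm$ in $H^1_\loc$ and locally uniformly, where $\phi^+=(u_e)_-$ and $\phi^-=-(u_e)_+$.

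We now use the equation for $u$, Lemma \ref{lem:reg} and the coarea formula near $\Gamma$. For $\psi\in C_c^\infty(\Omega)$ they give
\begin{align*}
I(v_t^\pm+t\psi)&=I(v_t^\pm)+t^2\Big(Q(\phi^\pm,\psi)+\frac12Q(\psi,\psi)\Big)+o(t^2),\\
|\{v_t^\pm+t\psi>1\}|&=|E|+tL(\phi^\pm+\psi)+o(t),
\end{align*}
uniformly for $\psi$ in bounded subsets of finite dimensional spaces. Therefore
\[
\Ncal(v_t^\pm+t\psi)=ct\big(a^\pm-L(\phi^\pm+\psi)\big)+o(t).
\]
Let $\psi^\pm\in C_c^\infty(\Omega)$ satisfy $L(\phi^\pm+\psi^\pm)=a^\pm$. By the intermediate value theorem we can add to $\psi^\pm$ a vanishing multiple of a fixed test function so that $\Ncal(v_t^\pm+t\psi^\pm)=0$. Then \eqref{eq:nehari} and \eqref{eq:submod} yield
\begin{equation}\label{eq:second}
\sum_\pm\Big(2Q(\phi^\pm,\psi^\pm)+Q(\psi^\pm,\psi^\pm)\Big)\ge0 .
\end{equation}
By density, \eqref{eq:second} holds for all $\psi^\pm\in H^1_0(\Omega)$ satisfying the same constraints.

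Since $L(\psi_0)\neq0$, the constraints are met by suitable multiples $\psi^\pm=\alpha^\pm\psi_0$. On $D$ each $\phi^\pm$ equals $0$ or $-u_e$, so every term in \eqref{eq:second} vanishes for this choice. It is therefore a constrained minimizer. Hence $Q(\phi^++\alpha^+\psi_0,\psi)=0$ whenever $L(\psi)=0$. This also holds for $\psi=\psi_0$, and so for every $\psi\in H^1_0(\Omega)$. But $\phi^++\alpha^+\psi_0$ vanishes on $D^+$ and is positive on $D^-$, which contradicts unique continuation.
\end{proof}

Away from the critical points of $u$ we now set
\[
-\frac{\nabla u}{g}=\nu=(\cos\theta,\sin\theta),\qquad P=\frac12g^2+F(u).
\]

\begin{proposition}\label{prop:coord}
Let $u$ be a ground state of a $\rho$-minimizer $\Omega$. Then $u$ has a single critical point $x_M$, which is a nondegenerate maximum. Let $P_M=F(u(x_M))$. There is a function $P_0:\sphere^1\to[0,P_M)$ such that $x\mapsto(P,\theta)$ is a $C^1$ diffeomorphism from $\Omega\setminus\{x_M\}$ onto the open set
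\[
\Ocal=\{(p,\theta):\ P_0(\theta)<p<P_M\}.
\]
Moreover $\Ocal$ contains $(P_M-\delta,P_M)\times\sphere^1$ for some $\delta>0$, and $x\to x_M$ as $P\to P_M$.
\end{proposition}
\begin{proof}
From $g^2\nabla\theta=u_1\nabla u_2-u_2\nabla u_1$ and the equation we get
\begin{equation}\label{eq:conj}
\nabla P=g^2(-\partial_2\theta,\partial_1\theta).
\end{equation}
Hence $\diverg(g^2\nabla\theta)=0$. Since $g$ is locally Lipschitz, $\theta$ and $P$ are of class $C^1$ where $g\neq0$. By unique continuation for the functions $u_e$, $\theta$ is not constant on any open set.

Suppose that $\nabla\theta(x_0)=0$, and take $e\perp\nabla u(x_0)$. By the Hartman--Wintner theorem \cite{HW}, $\theta-\theta(x_0)$ is asymptotic to a homogeneous harmonic polynomial of degree at least two. So $u_e=-g\,e\cdot\nu$ has at least four sectors of alternating signs at $x_0$. By the Jordan curve theorem, $\{u_e>0\}$ and $\{u_e<0\}$ cannot both be connected, which contradicts Proposition \ref{prop:nodal}.

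At a critical point of $u$, which lies off $\Gamma$, the same argument applied to $u_e$ shows that $\nabla u_e\ne0$ for every $e$. So all critical points are nondegenerate. It follows that $Z_e=\{u_e=0\}$ is a $C^1$ curve across which $u_e$ changes sign. By Proposition \ref{prop:nodal} it is a single arc, both ends of which leave every compact subset of $\Omega$.

We now argue as in \cite{CaCh}. Orient $Z_e$ so that $u_e>0$ on its left. Two distinct critical points would lie on every $Z_e$. Their order along $Z_e$ is locally constant in $e$, by the implicit function theorem (applied to $u_e/g$ near $\Gamma$). But the order is reversed when $e$ is replaced by $-e$. So the maximum point $x_M$ is the only critical point.

Each level set of $\theta$ is therefore one half of some $Z_e$, running from $x_M$ towards $\partial\Omega$. By \eqref{eq:conj}, $P$ is strictly monotone along it. It decreases, because $D^2P(x_M)=-\det D^2u(x_M)\,\Id$ is negative definite. Its limit $P_0(\theta)$ is nonnegative, because $P\ge F(u)$ and $u\to0$ at $\partial\Omega$. Thus $(P,\theta)$ is a bijection onto $\Ocal$, with nonzero Jacobian by \eqref{eq:conj}. Finally, every level set of $\theta$ crosses each small circle around $x_M$, and $P<P_M$ on that circle. This gives the last assertions.
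\end{proof}

\section{Comparison of the hodograph potentials}\label{sec:comp}

The aim of this section is to prove the following.

\begin{proposition}\label{prop:rigid}
Let $\Omega_1,\Omega_2$ be $\rho$-minimizers for the same $\rho$, with ground states $u_1,u_2$. Then $u_2$ is a translate of $u_1$.
\end{proposition}

\subsection{The potential}

For $p>0$ let $M(p)>1$ be the positive solution of $F(M)=p$. For $0\le s<M(p)$ set
\[
G(s,p)=\sqrt{2(p-F(s))},\qquad S(s,p)=\int_0^sG(t,p)\,dt,\qquad T(s,p)=\int_0^sG(t,p)^{-3}\,dt,
\]
and let $\bar S(p)=S(M(p),p)$. Then $S_{pp}=-T$. The function $S_p=\int_0^sG^{-1}$ is continuous up to $s=M(p)$, where it equals $\bar S'(p)$.

Let $u$ be a ground state of a $\rho$-minimizer $\Omega$. Since the tensor \eqref{eq:stress} is divergence free, there is a Lipschitz map $Y\in H^2(\Omega,\R^2)$ with
\begin{equation}\label{eq:Y}
DY=\operatorname{cof}\mathbf T=P\,\Id-\nabla u\otimes\nabla u .
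\end{equation}
This is the gradient of the Airy stress function. Along $\partial\Omega$ we have $dY=\frac12g^2\,dx$. So $Y(\partial\Omega)$ bounds a convex set whose surface area measure is $\rho_u=\rho$, and its support function $H$ satisfies
\begin{equation}\label{eq:H}
H(\nu)=Y(x)\cdot\nu\qquad\text{whenever $\nu$ is an outer normal at }x\in\partial\Omega .
\end{equation}
This convex set has interior points. Indeed, $g$ cannot vanish a.e.\ on a boundary arc, since the trivial extension of $u$ would then be analytic across it.

Let $\Pi$ be the projection on $\operatorname{span}\{\cos\theta,\sin\theta\}$. If $h$ is the support function of a convex body with interior points, then $h-\Pi h>0$, because the Steiner point is interior. We fix the additive constant in $Y$ so that $\Pi H=0$. Then $H>0$, and $H$ depends only on $\rho$.

Using Proposition \ref{prop:coord}, we regard $x$ as a function of $(p,\theta)\in\Ocal$. We write $U(p,\theta)=u(x)$ in $\Ocal$, and $U=0$ where $p\le P_0(\theta)$. Note that $g=G(U,p)$ in $\Ocal$. We define
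\[
W(p,\theta)=\begin{cases}
Y(x)\cdot\nu-p\,x\cdot\nu-S(U,p)&\text{in }\Ocal,\\
H(\theta)-p\,h_\Omega(\theta)&\text{if }0\le p\le P_0(\theta).
\end{cases}
\]
A bracket $\langle\cdot\rangle$ denotes the mean with respect to $\theta$.

\begin{lemma}\label{lem:W}
The function $W$ extends continuously to $[0,P_M]\times\sphere^1$, and:
\begin{enumerate}
\item\label{W1} $W(0,\cdot)=H$, and $W(P_M,\cdot)+\bar S(P_M)\in\operatorname{span}\{\cos\theta,\sin\theta\}$;
\item\label{W2} $W\in C^2(\Ocal)$, and in $\Ocal$
\[
W+W_{\theta\theta}=-S(U,p),\qquad W_p=-x\cdot\nu-S_p(U,p),\qquad W_{p\theta}=-x\cdot\nu^\perp;
\]
\item\label{W3} for every $\theta$, $W(\cdot,\theta)\in C^2(0,P_M)$ and $W_{pp}=T(U,p)$;
\item\label{W4} for every $p\in(0,P_M)$, $W+W_{\theta\theta}\ge-S(U,p)$ in the sense of distributions on $\sphere^1$;
\item\label{W5} $\langle W\rangle(p)+\bar S(p)=o(P_M-p)$ as $p\to P_M$.
\end{enumerate}
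\end{lemma}
\begin{proof}
In $\Ocal$ we have $du=-g\,\nu\cdot dx$. By \eqref{eq:Y},
\[
(dY-p\,dx)\cdot\nu=g\,du,\qquad(dY-p\,dx)\cdot\nu^\perp=0 .
\]
Since $S_s(U,p)=g$, it follows that
\[
dW=-\big(x\cdot\nu+S_p(U,p)\big)\,dp+(Y-px)\cdot\nu^\perp\,d\theta .
\]
Both coefficients are $C^1$. Differentiating them gives \ref{W2}, as well as
\[
W_{pp}=-x_p\cdot\nu-\frac{U_p}{g}-S_{pp}(U,p)=T(U,p)\qquad\text{in }\Ocal .
\]

Suppose that points of $\Ocal$ converge to $(p,\theta)$ with $p\le P_0(\theta)$. Then the corresponding points $x$ approach $\partial\Omega$. By Lemma \ref{lem:bdry}, $\nu$ is an outer normal at each of their limit points. So $U\to0$, $x\cdot\nu\to h_\Omega(\theta)$ and, by \eqref{eq:H}, $Y\cdot\nu\to H(\theta)$. If $p>0$, we also get $W_p\to-h_\Omega(\theta)$ and $W_{pp}\to0$. This proves \ref{W3} and the continuity of $U$ and $W$ for $p<P_M$.

As $p\to P_M$ we have $x\to x_M$, uniformly in $\theta$. This gives the continuity at $P_M$ and \ref{W1}. It also gives $\langle W_p\rangle+\bar S'\to-\langle x_M\cdot\nu\rangle=0$, which proves \ref{W5}.

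It remains to prove \ref{W4}. For $0<\tau<1$ let
\[
S^\tau=S(U,p)-S(\tau,p),\qquad T^\tau=T(U,p)-T(\tau,p).
\]
By \ref{W2}, \ref{W3} and $S_{pp}=-T$, we have $\partial_p^2S^\tau+(1+\partial_\theta^2)T^\tau=0$ in $\Ocal$. Both functions have the sign of $U-\tau$. They are smooth near the regular curve $\{U=\tau\}$, on which they vanish. Taking positive parts therefore adds to the equation the nonnegative measure $(gU_p^2+g^{-3}U_\theta^2)\,\delta(U-\tau)$.

The positive parts are supported in $\{U\ge\tau\}\subset\Ocal$, so the resulting inequality holds on the whole cylinder $(0,P_M)\times\sphere^1$. Letting $\tau\to0$ we obtain
\[
\partial_p^2\big(W+W_{\theta\theta}+S(U,p)\big)=(1+\partial_\theta^2)T(U,p)+\partial_p^2\big(S(U,p)\big)\ge0
\]
in the sense of distributions. Test $W+W_{\theta\theta}+S(U,p)$ with a smooth nonnegative function of $\theta$. The result is a continuous convex function of $p$, which vanishes near $P_M$ by \ref{W2}. Hence it is nonnegative.
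\end{proof}

\subsection{A family of supersolutions}

If $u$ is multiplied by $\sigma\ge1$, the potential becomes $\sigma^2W(p/\sigma^2,\theta)$ and the free boundary moves to the level $\sigma$. The function $G$ is replaced by
\[
G^\sigma(s,p)=\sigma G\Big(\frac s\sigma,\frac p{\sigma^2}\Big)=\sqrt{2p+\kappa^2s^2-c(s^2-\sigma^2)_+},
\]
and $\bar S$ by $\bar S^\sigma(p)=\sigma^2\bar S(p/\sigma^2)$. The next lemma shows that a correction proportional to $\sqrt{2p}$ turns this function into a strict supersolution of the original equation.

\begin{lemma}\label{lem:key}
Let $\sigma>1$ and $D_\sigma=\bar S^\sigma-\bar S$.
\begin{enumerate}
\item The function $D_\sigma(p)/\sqrt{2p}$ is positive and has negative derivative on $(0,+\infty)$.
\item Let $0<C\sqrt{2p}\le D_\sigma(p)$, $0\le s_1<M(p/\sigma^2)$ and $0\le s_2<M(p)$. Then
\[
\sigma^2S\Big(s_1,\frac p{\sigma^2}\Big)\le S(s_2,p)+C\sqrt{2p}
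\quad\implies\quad
\sigma^{-2}T\Big(s_1,\frac p{\sigma^2}\Big)<T(s_2,p)+\frac C{(2p)^{3/2}} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $\bar S^\sigma=\int G^\sigma\,ds$ with respect to $\sigma$, we find
\[
D_\sigma(p)=\frac c{\sqrt\mu}\int_1^\sigma t\,\arctan\frac{\sqrt{2p+\kappa^2t^2}}{\sqrt\mu\,t}\,dt .
\]
The first claim follows, because $(\arctan y)/y$ and $(2p+\kappa^2t^2)/p$ have negative derivatives in $y$ and $p$ respectively.

For the second claim, fix $p$ and use $a=\int_0^sG^\sigma\in[0,\bar S^\sigma]$ as a variable in place of $s$. Write $G^\sigma=\gamma_\sigma(a)$. At $s=\sigma s_1$ we have
\[
a=\sigma^2S(s_1,p/\sigma^2),\qquad\int_0^a\gamma_\sigma^{-4}=\sigma^{-2}T(s_1,p/\sigma^2).
\]
The function $\gamma_\sigma$ first increases strictly from $\sqrt{2p}$, and then decreases strictly to $0$. Its increasing branch extends that of $\gamma_1$. On its decreasing branch it takes the value $y$ at
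\[
a=\bar S^\sigma(p)-\int_0^y\frac{t^2\,dt}{\sqrt{\mu(2p+c\sigma^2-t^2)}},
\]
and the last integral decreases with $\sigma$. So, if $\{\gamma_1\ge y\}=[a_-,a_+]$, then $\{\gamma_\sigma\ge y\}\supset[a_-,a_++D_\sigma(p)]$. Consequently
\[
\gamma_\sigma(a+\delta)\ge\gamma_1(a)\qquad\text{for }0\le a\le\bar S(p),\quad0\le\delta\le D_\sigma(p).
\]
In particular $\gamma_\sigma\ge\sqrt{2p}$ on $[0,D_\sigma(p)]$, with strict inequality just to the right of $0$. Choosing $\delta=C\sqrt{2p}$ and $a=S(s_2,p)$ we get
\[
\int_0^{a+\delta}\gamma_\sigma^{-4}<\frac\delta{(2p)^2}+\int_0^a\gamma_1^{-4}=\frac C{(2p)^{3/2}}+T(s_2,p),
\]
and the claim follows.
\end{proof}

\subsection{Sliding}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $W_i$ and $U_i$ be associated with $u_i$, and write $P_i$ for the corresponding value of $P_M$. By Lemma \ref{lem:first}, $W_1(0,\cdot)=W_2(0,\cdot)=H$. We may assume that $P_1\le P_2$, and we set $\sigma_*=\sqrt{P_2/P_1}\ge1$. For $\sigma\ge\sigma_*$ we define on $[0,P_2]\times\sphere^1$
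\[
Z_\sigma(p,\theta)=\sigma^2W_1\Big(\frac p{\sigma^2},\theta\Big)+C_\sigma\sqrt{2p}+p\,b_\sigma\cdot\nu-W_2(p,\theta),
\qquad C_\sigma=\frac{D_\sigma(P_2)}{\sqrt{2P_2}},
\]
where $b_\sigma\in\R^2$ is determined by $\Pi Z_\sigma(P_2,\cdot)=0$. This function depends continuously on $\sigma$ in the uniform norm.

\emph{Step 1. For $\sigma>\sigma_*$, $Z_\sigma$ is positive at both ends of the cylinder.} At $p=0$ it equals $(\sigma^2-1)H>0$. Let $q=P_2/\sigma^2<P_1$ and $V=W_1(q,\cdot)+\bar S(q)$. By Lemma \ref{lem:W}, \ref{W1}, and the choice of the constants,
\[
Z_\sigma(P_2,\cdot)=\sigma^2(V-\Pi V).
\]
By Lemma \ref{lem:W}, \ref{W4}, we have $V+V''\ge\bar S(q)-S(U_1,q)>0$. So $V$ is the support function of a convex body with interior points, and $V-\Pi V>0$.

\emph{Step 2. For $\sigma>\sigma_*$, $Z_\sigma$ cannot have an interior minimum equal to zero.} Suppose that it has one at $(p,\theta)$, and let $s_1=U_1(p/\sigma^2,\theta)$ and $s_2=U_2(p,\theta)$. By Lemma \ref{lem:W}, \ref{W3}, the inequality $\partial_p^2Z_\sigma\ge0$ reads
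\begin{equation}\label{eq:touch}
\sigma^{-2}T\Big(s_1,\frac p{\sigma^2}\Big)\ge T(s_2,p)+\frac{C_\sigma}{(2p)^{3/2}} .
\end{equation}
Since $C_\sigma>0$, this forces $s_1>0$, so $W_1$ is $C^2$ near $(p/\sigma^2,\theta)$. Thus $\phi=(W_2+Z_\sigma)(p,\cdot)$ is $C^2$ near $\theta$, and it touches $W_2(p,\cdot)$ from above at $\theta$.

By Lemma \ref{lem:W}, \ref{W4}, we must have $\phi+\phi''\ge-S(s_2,p)$ at $\theta$; otherwise $\phi-W_2(p,\cdot)$ would be strictly concave near its minimum point. By Lemma \ref{lem:W}, \ref{W2}, this means that
\[
\sigma^2S\Big(s_1,\frac p{\sigma^2}\Big)\le S(s_2,p)+C_\sigma\sqrt{2p}.
\]
The first part of Lemma \ref{lem:key} gives $C_\sigma\sqrt{2p}\le D_\sigma(p)$. The second part then contradicts \eqref{eq:touch}.

\emph{Step 3. Conclusion.} As $\sigma\to+\infty$ we have $W_1(p/\sigma^2,\cdot)\to H$ uniformly, and $b_\sigma=o(\sigma^2)$ because $\Pi H=0$. So $Z_\sigma>0$ for $\sigma$ large. By Steps 1 and 2, this remains true for all $\sigma>\sigma_*$. Hence $Z_{\sigma_*}\ge0$.

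By Lemma \ref{lem:W}, \ref{W5},
\[
0\le\langle Z_{\sigma_*}\rangle(p)=C_{\sigma_*}\sqrt{2p}-D_{\sigma_*}(p)+o(P_2-p)\qquad\text{as }p\to P_2 .
\]
If $\sigma_*>1$, the right-hand side is negative near $P_2$, by the first part of Lemma \ref{lem:key}. Hence $P_1=P_2$ and $Z_1=W_1-W_2+p\,b_1\cdot\nu\ge0$.

We may now exchange the two solutions, which gives $\langle W_1\rangle=\langle W_2\rangle$. Therefore $Z_1\equiv0$. By Lemma \ref{lem:W}, \ref{W3}, we have $U_1=U_2$. By Lemma \ref{lem:W}, \ref{W2}, the points corresponding to the same $(p,\theta)$ satisfy $x_2=x_1-b_1$. Thus $u_2=u_1(\cdot+b_1)$.
\end{proof}

\section{Uniqueness of the favorable region}\label{sec:uniq}

It remains to show that the previous sections apply to every domain. We follow a classical principle of convex analysis (compare \cite{As}): a functional whose linear perturbations have unique minimizers must be convex.

\begin{proposition}\label{prop:dual}
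Every domain $\Omega$ with $\lambda_D(\Omega)<\mu$ is a $\rho$-minimizer for some $\rho$.
\end{proposition}
\begin{proof}
Assume that $0\in\Omega$, so that $h=h_\Omega>0$. For $\delta>0$ let $\Rcal_\delta$ be the set of centered measures $\rho\ge\delta\,d\theta$, and let
\[
\Theta(\rho)=\inf_{\Omega'}\Big(\Ecal(\Omega')+\int h_{\Omega'}\,d\rho\Big).
\]
For $\rho\in\Rcal_\delta$, minimizing sequences have bounded perimeter. Their inradii are bounded below, since $\lambda_D\le\mu$. By Blaschke's selection theorem and lower semicontinuity there is a minimizer $\Omega_\rho$. By Lemma \ref{lem:first} and Proposition \ref{prop:rigid}, it is unique once its Steiner point is placed at the origin. The same compactness argument then shows that $\Omega_\rho$ depends continuously on $\rho\in\Rcal_\delta$.

The functional $\Xi(\rho)=\Theta(\rho)-\int h\,d\rho$ is weakly-$*$ upper semicontinuous. Fix $s<1$ with $\lambda_D(s\Omega)<\mu$. Then
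\[
\Xi(\rho)\le\Ecal(s\Omega)-(1-s)\int h\,d\rho,\qquad\Xi(\delta\,d\theta)\ge-\delta\int h\,d\theta .
\]
So $\Xi$ has a maximizer $\rho=\rho_\delta$ in $\Rcal_\delta$, whose mass stays bounded as $\delta\to0$.

Let $\eta$ be a signed measure such that $\rho+t\eta\in\Rcal_\delta$ for small $t>0$. We have
\[
\Theta(\rho+t\eta)\ge\Theta(\rho)+t\int h_{\Omega_{\rho+t\eta}}\,d\eta .
\]
Using the maximality of $\rho$ and letting $t\to0$, we obtain
\begin{equation}\label{eq:KKT}
\int(h_{\Omega_\rho}-h)\,d\eta\le0 .
\end{equation}
This applies to every centered probability measure $\eta$. By the minimax theorem,
\[
\min_{b\in\R^2}\max_{\sphere^1}\,(h_{\Omega_\rho}-h+b\cdot\nu)\le0 .
\]
So a translate of $\Omega_\rho$ is contained in $\Omega$, and $\Ecal(\Omega)\le\Ecal(\Omega_\rho)$. Taking $\eta=\delta\,d\theta-\rho$ in \eqref{eq:KKT}, we also get $\int(h-h_{\Omega_\rho})\,d\rho\le\delta\int h\,d\theta$. Therefore, for every domain $\Omega'$,
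\[
\Ecal(\Omega)+\int h\,d\rho_\delta\le\Ecal(\Omega')+\int h_{\Omega'}\,d\rho_\delta+\delta\int h\,d\theta .
\]
Any weak-$*$ limit of $\rho_\delta$ as $\delta\to0$ has the required property.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Take $\lambda=\lambda_\eps(\Omega)$. Then $\lambda_D(\Omega)<\mu$, and the optimal sets are exactly the sets $\{u>1\}$ with $u$ a ground state. By Propositions \ref{prop:dual} and \ref{prop:rigid}, any two ground states differ by a translation. This translation preserves the bounded set $\Omega$, so it is trivial.

The second claim is contained in Proposition \ref{prop:coord}. Since the only critical point is a nondegenerate maximum, every superlevel set $\{u>t\}$ with $0<t<\max u$ is a Jordan domain. The analyticity of $\partial E_\eps$ was obtained after Lemma \ref{lem:reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
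Let $\Omega_t=(1-t)\Omega_0+t\Omega_1$. The eigenvalue $\lambda_D$ is convex under Minkowski combinations \cite{BL}, so $\lambda_D(\Omega_t)<\mu$. By Proposition \ref{prop:dual} there is $\rho$ such that
\[
\Ecal(\Omega_t)\le\Ecal(\Omega_i)+\int(h_{\Omega_i}-h_{\Omega_t})\,d\rho,\qquad i=0,1 .
\]
Add these inequalities with weights $1-t$ and $t$. The integrals cancel.
\end{proof}

\section{Sharp asymptotics in the small volume regime}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}, starting from Theorem \ref{thm:FV}; the previous sections are not used. We work in the blow-up scale, with
\[
\tilde\Omega=\frac{\Omega-x_\eps}k,\qquad\tilde E=\frac{E_\eps-x_\eps}k,\qquad\tilde\lambda=k^2\lambda_\eps .
\]
The rescaled eigenfunction $u$ is normalized by $u=1$ on $\partial\tilde E$, so that $u\to w$ in $C^{1,\alpha}_\loc$. We set $c_0=\tilde\lambda_0(\overline m+\underline m)$ and
\[
\delta=R_\eps(x_\eps).
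\]
By the maximum principle, $\delta\le\max_{\partial\tilde\Omega}\Kcal\to0$.

\subsection{The effect of the boundary}

Let $\tilde\Kcal$ be the decaying fundamental solution of $-\Delta+\tilde\lambda\underline m$. We write
\[
u=u^0-\eta,\qquad u^0=\tilde\lambda(\overline m+\underline m)\,\tilde\Kcal*(\chi_{\tilde E}u).
\]
Thus $\Delta\eta=\tilde\lambda\underline m\,\eta$ in $\tilde\Omega$ and $\eta=u^0$ on $\partial\tilde\Omega$. Likewise $w=c_0\Kcal*(\chi_Bw)$.

Let $\omega$ be the harmonic measure of $-\Delta+\kappa_0^2$ in $\tilde\Omega$ with pole at $0$. Then $d\pi=\delta^{-1}\Kcal\,d\omega$ is a probability measure on $\partial\tilde\Omega$. Passing to a subsequence, we assume that $x_\eps\to x_*$ and that the images of $\pi$ under $z\mapsto z/|z|$ converge to a probability measure $\varpi$ on $\sphere^{N-1}$.

\begin{lemma}\label{lem:eta}
We have $\eta/\delta\to A\eta_\infty$ locally uniformly, where
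\[
\eta_\infty(x)=\int_{\sphere^{N-1}}e^{\kappa_0x\cdot\theta}\,d\varpi(\theta).
\]
\end{lemma}
\begin{proof}
Let $\eta_0$ solve $\Delta\eta_0=\kappa_0^2\eta_0$ in $\tilde\Omega$, with $\eta_0=\Kcal$ on the boundary. Comparison with constants and exponentials gives $e^{-C/k}\le\eta_0\le1$.

By Theorem \ref{thm:FV}, $q=\tilde\lambda/\tilde\lambda_0$ satisfies $0\le q-1=o(k)$. Hence $\tilde\Kcal/\Kcal\to1$ uniformly on $\{1\le|z|\le C/k\}$. Moreover $\chi_{\tilde E}u\to\chi_Bw$ in $L^1$, with uniformly bounded supports. It follows that $u^0=(A+o(1))\Kcal$ uniformly on $\partial\tilde\Omega$.

For the equation of $\eta$, the function $\eta_0$ is a supersolution and $\eta_0^q$ is a subsolution. Since $\eta_0^{q-1}\to1$ uniformly, we get $\eta=(A+o(1))\eta_0$ in $\tilde\Omega$. By the symmetry of the Green function,
\[
\frac{\eta_0(x)}\delta=\int_{\partial\tilde\Omega}\frac{\Kcal(z-x)}{\Kcal(z)}\,d\pi(z).
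\]
Finally, $\Kcal(z-x)/\Kcal(z)-e^{\kappa_0x\cdot z/|z|}\to0$ as $|z|\to\infty$, locally uniformly in $x$.
\end{proof}

\subsection{The linearized problem}

For $\ell\ge1$ let
\[
\gamma_\ell=r_0^{1-N}\min_{\phi(r_0)=1}\int_0^\infty\Big(\phi'^2+\frac{\ell(\ell+N-2)}{r^2}\phi^2-\tilde\lambda_0\tilde m_0\phi^2\Big)r^{N-1}\,dr .
\]
The minimum is attained, $\gamma_\ell$ equals the jump $\phi'(r_0^-)-\phi'(r_0^+)$ of the minimizer, and it increases strictly with $\ell$. For $\ell=1$ the minimizer is $w'/w'(r_0)$, so $\gamma_1=c_0/|w'(r_0)|$. With the usual notation $I_n$, $K_n$ for the modified Bessel functions, we set
\begin{equation}\label{eq:al}
b_\ell=\frac{(2\pi)^{N/2}(\kappa_0r_0)^{1-N/2}}{r_0\,K_{\ell+N/2-1}(\kappa_0r_0)},\qquad
a_\ell=\frac{A\,b_\ell}{|w'(r_0)|\,(\gamma_\ell-\gamma_1)}\quad(\ell\ge2).
\end{equation}

\begin{lemma}\label{lem:lin}
We have $\varpi_1=0$ and $\|u-w\|_{L^\infty(B_{2r_0})}=O(\delta)$. Moreover
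\[
\frac{\tilde\lambda-\tilde\lambda_0}\delta\to C_*,\qquad\frac{\varphi_\eps}\delta\to-\sum_{\ell\ge2}a_\ell\varpi_\ell\quad\text{uniformly}.
\]
\end{lemma}
\begin{proof}
Let
\[
\mathsf n=\delta+(\tilde\lambda-\tilde\lambda_0)+\|\varphi_\eps\|_{L^\infty}+\|u-w\|_{L^\infty(B_{2r_0})}.
\]
Along a further subsequence, $\delta/\mathsf n\to\delta_\infty$ and $(\tilde\lambda-\tilde\lambda_0)/\mathsf n\to\lambda'$.

The measures $\mathsf n^{-1}|\chi_{\tilde E}-\chi_B|\,dx$ give mass at most $Cr^{N-1}$ to every ball of radius $r$. By the convolution formulas, $(u^0-w)/\mathsf n$ is therefore bounded in $C^{0,\alpha}_\loc$, and its limit points decay exponentially together with their gradients. By Lemma \ref{lem:eta}, we may assume that
\[
\frac{u-w}{\mathsf n}\to\psi=z-A\delta_\infty\eta_\infty\qquad\text{locally uniformly},
\]
where $z$ decays exponentially.

Since $u=1$ on $\partial\tilde E$, we get $\varphi_\eps/\mathsf n\to\varphi_\infty=\psi(r_0\,\cdot)/|w'(r_0)|$ uniformly. The conditions on the volume and on the barycenter show that $\varphi_\infty$ has no components of degree $0$ or $1$. The limit equation is
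\begin{equation}\label{eq:lin}
-\Delta\psi=\tilde\lambda_0\tilde m_0\psi+\lambda'\tilde m_0w+c_0\,\varphi_\infty\,\Hcal^{N-1}|_{\partial B}\qquad\text{in }\R^N .
\end{equation}

Apply Green's formula to $\psi$ and $w$ on large balls. Outside $B$ we have $w=A\Kcal$, and
\[
\int_{\partial B_r}(\Kcal\,\partial_r\eta_\infty-\eta_\infty\,\partial_r\Kcal)=\eta_\infty(0)=1 .
\]
We obtain $\lambda'\int\tilde m_0w^2=A^2\delta_\infty$, that is, $\lambda'=C_*\delta_\infty$.

Next we project \eqref{eq:lin} on the harmonics of degree $\ell\ge1$. By the Funk--Hecke formula, the component of $\eta_\infty$ is
\[
(2\pi)^{N/2}(\kappa_0r)^{1-N/2}I_{\ell+N/2-1}(\kappa_0r)\,\varpi_\ell .
\]
Outside $B$, the component of $z$ is proportional to $r^{1-N/2}K_{\ell+N/2-1}(\kappa_0r)$. The jump condition at $r_0$ is $\partial_r\psi_\ell(r_0^-)-\partial_r\psi_\ell(r_0^+)=\gamma_1\psi_\ell(r_0)$. Using the Wronskian $I_n'K_n-I_nK_n'=1/t$, it becomes
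\begin{equation}\label{eq:modes}
(\gamma_\ell-\gamma_1)\,\psi_\ell(r_0)=-A\,\delta_\infty\,b_\ell\,\varpi_\ell .
\end{equation}

Suppose that $\delta_\infty=0$. Then $\lambda'=0$ and $\varphi_\infty=0$. So $\psi$ is a decaying solution of $-\Delta\psi=\tilde\lambda_0\tilde m_0\psi$, hence a multiple of $w$. It vanishes on $\partial B$, so $\psi=0$. This is incompatible with the definition of $\mathsf n$.

Hence $\delta_\infty>0$ along every such subsequence, and $\mathsf n=O(\delta)$. The remaining claims follow from $\lambda'=C_*\delta_\infty$ and \eqref{eq:modes}.
\end{proof}

\begin{lemma}\label{lem:Cj}
For every $j$, $\|\varphi_\eps\|_{C^j}=O(\delta)$.
\end{lemma}
\begin{proof}
For $t$ near $1$, write the level sets $\{u=t\}$ and $\{w=t\}$ as $r=\mathsf r(t,\theta)$ and $r=\mathsf r_0(t)$. The functions $\mathsf r$ are bounded in $W^{2,p}$ for every $p<\infty$, and $\mathsf r_0\in W^{2,\infty}$. They solve a uniformly elliptic, rotation invariant equation
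\[
\mathbf a(\mathsf r,D\mathsf r):D^2\mathsf r+\mathbf b(\mathsf r,D\mathsf r)=\tilde\lambda\,t\,\big(\overline m\chi_{\{t>1\}}-\underline m\chi_{\{t\le1\}}\big)
\]
with smooth $\mathbf a,\mathbf b$; for $\mathsf r_0$, the factor $\tilde\lambda$ is replaced by $\tilde\lambda_0$. By Lemma \ref{lem:lin} and the interior $W^{2,p}$ estimate for the difference, $\|\mathsf r-\mathsf r_0\|_{W^{2,p}}=O(\delta)$.

Let $X^\beta$ be a product of $|\beta|\ge1$ infinitesimal rotations. It annihilates both $\mathsf r_0$ and the right-hand side. So, using difference quotients, $X^\beta\mathsf r$ solves a linear equation with principal part $\mathbf a$ and with lower order coefficients bounded in every $L^p$. Each term of the source contains a derivative of order at most two of some $X^{\beta'}\mathsf r$ with $0<|\beta'|<|\beta|$. By induction on $|\beta|$, shrinking the interval in $t$ at each step, we get $\|X^\beta\mathsf r\|_{W^{2,p}}=O(\delta)$ for all $p$. Since $\varphi_\eps=\mathsf r(1,\cdot)-r_0$, the lemma follows.
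\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sharp}]
Choose $y_\eps\in\Omega$ with $R_\eps(y_\eps)=(1+o(1))R^*_\eps$. Since $R_\eps(y_\eps)\to0$, the exterior ball condition implies that $\dist(y_\eps,\partial\Omega)/k\to\infty$. Center the blow-up at $y_\eps$, and let $\eta_0$ be the corresponding function from the proof of Lemma \ref{lem:eta}, so that $\eta_0(0)=R_\eps(y_\eps)$.

The function $v=w-A\eta_0$ vanishes on the boundary and solves $-\Delta v+\kappa_0^2v=c_0\chi_Bw$. Moreover $0\le v\le w$, and $v\to w$ locally uniformly. Hence
\[
\int\big(|\nabla v|^2-\tilde\lambda_0\tilde m_0v^2\big)=c_0\int_B(w-v)v\le c_0A\int_Bw\,\eta_0=A^2\eta_0(0),
\]
where the last equality is Green's formula. Using the ball as a competitor in \eqref{eq:od}, we obtain
\[
\tilde\lambda\le\tilde\lambda_0+(C_*+o(1))R^*_\eps .
\]
By Lemma \ref{lem:lin}, $\delta\le(1+o(1))R^*_\eps$, while $\delta\ge R^*_\eps$ by definition. This proves the first item. Together with Theorem \ref{thm:FV}, it gives $R^*_\eps=e^{-2\kappa_0d^*(1+o(1))/k}$.

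Comparison with the radial solution in the largest ball centered at $0$ and contained in $\tilde\Omega$ shows that $\omega(\partial\tilde\Omega)\le e^{-\kappa_0d^*(1+o(1))/k}$. So, for every $\tau>0$,
\[
\pi\big(\{|z|>(d^*+\tau)/k\}\big)\le\delta^{-1}\,\Kcal\big((d^*+\tau)/k\big)\,\omega(\partial\tilde\Omega)\to0 .
\]
Hence $\varpi$ is supported in $\{\theta:x_*+d^*\theta\in\partial\Omega\}$. The second item now follows from Lemmas \ref{lem:lin} and \ref{lem:Cj}, which also give the upper bounds in the third.

If the lower bound in $L^2$ failed, some subsequence would produce a measure with $\varpi_\ell=0$ for all $\ell\ge1$. Then $\varpi$ would be uniform, so $\partial B_{d^*}(x_*)\subset\partial\Omega$, and the connected set $\Omega$ would be a ball.
\end{proof}

\end{document}
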